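\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\title{Regular foliations on rationally connected manifolds with an elliptic anticanonical fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\maketitle

\begin{abstract}
Touzet's conjecture predicts that a regular foliation on a rationally connected manifold is a smooth fibration with rationally connected fibers. Druel proved it when the anticanonical bundle is nef and big. We prove it, in every dimension $n$ and for foliations of every rank, when the anticanonical bundle is nef of Iitaka dimension $n-1$. On the way we show that, on any projective manifold, a regular foliation whose leaves are swept out by rationally connected hypersurfaces is either a smooth fibration or the pullback of a regular foliation by curves on a smooth base.

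\vspace{0.5cm}

\noindent\textbf{Keywords}: Regular foliation, rationally connected manifolds, nef anticanonical bundle, Bott vanishing \\ \textbf{Classification}: 14M22 (Primary), 37F75 (Secondary)
\end{abstract}

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n$. A regular foliation of rank $r$ on $X$ is a subbundle $\F\subset T_X$ of rank $r$ which is stable under the Lie bracket. Smooth morphisms give the simplest examples. In general the leaves are not algebraic, as linear foliations on abelian varieties show.

Brunella's classification of regular foliations on surfaces \cite{brunella} shows that on a rational surface the only examples by curves are the rulings of Hirzebruch surfaces. The expected statement in higher dimension is the following (see \cite{druel,figueredo}).

\begin{conj}[Touzet]
A regular foliation on a rationally connected projective manifold is induced by a smooth morphism with rationally connected fibers.
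\end{conj}

The two results closest to ours assume that $-K_X$ is nef.

\begin{thm}[\cite{druel}]\label{thm:druel}
Touzet's conjecture holds if $-K_X$ is nef and big.
\end{thm}

\begin{thm}[\cite{figueredo}]\label{thm:figueredo}
Touzet's conjecture holds for foliations of codimension one on threefolds with $-K_X$ nef.
\end{thm}

Our main result goes beyond the big case, with no restriction on the dimension of $X$ or on the rank of $\F$.

\begin{thm}\label{thm:main}
Let $X$ be a rationally connected projective manifold of dimension $n$. Suppose that $-K_X$ is nef and that $\kappa(X,-K_X)\geq n-1$. Then every regular foliation on $X$ is induced by a smooth morphism with rationally connected fibers.
\end{thm}

At the end of \cite{druel}, Druel asks whether regular foliations are algebraically integrable as soon as $-K_X$ is nef and $h^1(X,\OO_X)=0$. In the range of theorem \ref{thm:main} the answer is positive.

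\begin{cor}\label{cor:question}
Let $X$ be a projective manifold of dimension $n$ with $-K_X$ nef, $\kappa(X,-K_X)\geq n-1$ and $h^1(X,\OO_X)=0$. Then every regular foliation on $X$ is induced by a smooth morphism with rationally connected fibers.
\end{cor}

The condition on $h^1$ is needed. If $E$ is an elliptic curve and $v$ is a general vector field on $\PP^{n-1}$, then $\partial_z+v$ defines a regular foliation on $E\times\PP^{n-1}$ whose general leaf is not algebraic. This example also shows the new difficulty. In Druel's proof, $\F$ turns out to be the fibration defined by the determinant of its normal bundle. In the example that fibration is the projection to $\PP^{n-1}$, and its general fiber is not a leaf.

The proof of theorem \ref{thm:main} has three steps. First, following the strategy of \cite{druel}, we show that the determinant of the normal bundle is semiample. This produces rationally connected subvarieties of dimension at least $r-1$ in the leaves. Second, we reduce to rank one by means of the next theorem, which needs no positivity assumption.

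\begin{thm}\label{thm:quotient}
Let $\F$ be a regular foliation of rank $r$ on a projective manifold $X$. Suppose that there is an almost holomorphic fibration $\varphi$ on $X$ whose general fibers are rationally connected, of dimension $r-1$, and tangent to $\F$. Then one of the following holds:
\begin{itemize}
\item[(a)] $\F$ is induced by a smooth morphism with rationally connected fibers;
\item[(b)] $\varphi$ is represented by an equidimensional morphism $\pi\colon X\to Y$ onto a projective manifold, and $\F$ is the pullback of a regular foliation $\G$ of rank one on $Y$, with $T_X/\F\cong\pi^*(T_Y/\G)$.
\end{itemize}
\end{thm}

For threefolds, a reduction of this kind is obtained in \cite[Section 3]{figueredo} from the foliated minimal model program and Mori's classification. We use neither. In the third step, Koll\'ar's vanishing theorem gives a connection on $K_\G$ along the leaves of $\G$. Bott's vanishing theorem then forces all Chern numbers of $Y$ to vanish, which contradicts $\chi(Y,\OO_Y)=1$.

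This is a partial result. We do not settle Touzet's conjecture, nor its case where $-K_X$ is nef of smaller Iitaka dimension. In particular, theorem \ref{thm:main} does not contain the case $\kappa(X,-K_X)=1$ of theorem \ref{thm:figueredo}.

\section{Preliminaries}

In this section we state the results that we need on foliations and on nef divisors, and we prove a lemma on equidimensional fibrations. All varieties are defined over $\CC$.

\subsubsection*{Regular foliations}

Let $\F$ be a regular foliation of rank $r$ and codimension $q=n-r$ on a projective manifold $X$. We write $N_\F=T_X/\F$ and $K_\F=\det\F^*$, so that
\[K_\F=K_X+\det N_\F.\]
Locally, the leaves are the fibers of a submersion to $\CC^q$, which we call a local first integral. A subvariety is tangent to $\F$ if local first integrals are locally constant on it. An irreducible compact subvariety of dimension $r$ which is tangent to $\F$ is locally a finite union of plaques, so it is a compact leaf.

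\begin{defi}
An $\F$-connection on a vector bundle $\mathcal{E}$ is a $\CC$-linear map $\nabla\colon\mathcal{E}\to\F^*\otimes\mathcal{E}$ such that $\nabla(us)=d_\F u\otimes s+u\nabla s$, where $d_\F u$ is the restriction of $du$ to $\F$.
\end{defi}

The Lie bracket defines an $\F$-connection on $N_\F$. A line bundle with transition functions $g_{ij}$ has an $\F$-connection if and only if the cocycle $d_\F\log g_{ij}$ is zero in $H^1(X,\F^*)$. Hence it has one as soon as some non-zero power of it does.

\begin{thm}[Bott vanishing, \cite{baumbott}]\label{thm:bott}
If $\mathcal{E}$ has an $\F$-connection, then every homogeneous polynomial of degree greater than $q$ in the Chern classes of $\mathcal{E}$ vanishes in $H^*(X,\CC)$.
\end{thm}

Indeed, the Atiyah class of $\mathcal{E}$ comes from $H^1(X,N_\F^*\otimes\mathcal{E}nd\,\mathcal{E})$, so a Chern polynomial of degree $k$ comes from $H^k(X,\wedge^kN_\F^*)$.

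\begin{thm}[{\cite[Corollary 2.11]{horing}}]\label{thm:reeb}
If $\F$ has a compact rationally connected leaf, then $\F$ is induced by a smooth morphism with rationally connected fibers.
\end{thm}

\begin{thm}[{\cite{bogomolovmcquillan}, \cite[Theorem 1]{kst}}]\label{thm:bm}
If $\F$ has rank one and $K_\F$ is not nef, then some leaf of $\F$ is a compact rational curve.
\end{thm}

The next lemma is a variant of a lemma in \cite[Section 2]{druel}, with the same proof.

\begin{lem}\label{lem:tangent}
Let $R\subset X$ be a rationally connected submanifold with trivial normal bundle, such that $(\det N_\F)_{|R}\equiv0$. Then $R$ is tangent to $\F$.
\end{lem}
\begin{proof}
The line bundle $(\det N_\F)_{|R}$ is trivial, so the twisted $q$-form defining $\F$ gives a nowhere zero section $\eta$ of ${\Omega^q_X}_{|R}$. This bundle has a filtration with graded pieces $\wedge^{q-i}N^*_{R/X}\otimes\Omega^i_R$, and these have no sections for $i>0$. Thus $\eta$ lies in $\wedge^qN^*_{R/X}$, which means that ${N_\F^*}_{|R}\subset N^*_{R/X}$.
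\end{proof}

\subsubsection*{Manifolds with nef anticanonical bundle}

\begin{thm}\label{thm:nef}
Let $V$ be a projective manifold with $-K_V$ nef.
\begin{enumerate}
\item \textup{\cite[Theorem 1.4]{ou}} Every torsion free quotient of $T_V$ has pseudo-effective determinant.
\item \textup{\cite[Section 3]{druel}} If $\F$ is a regular foliation on $V$, then $\det N_\F\cdot C\geq0$ for every rational curve $C\subset V$.
\item \textup{\cite{ejirigongyo}} The general fiber of the maximal rationally connected (MRC) fibration of $V$ has dimension at least $\kappa(V,-K_V)$.
\item \textup{\cite{zhang}} The Albanese map of $V$ is surjective.
\end{enumerate}
\end{thm}

\subsubsection*{Semiampleness and vanishing}

A nef divisor is abundant if its Iitaka dimension equals its numerical dimension. We use Kawamata's theorem in the following form.

\begin{thm}[{\cite{kawamata}, \cite[Theorem 1.1]{fujino}}]\label{thm:kawamata}
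Let $p\colon V\to S$ be a surjective morphism with connected fibers from a projective manifold to a normal projective variety, and let $H$ be a divisor on $V$. Suppose that $H$ and $H-K_V$ are $p$-nef. Suppose also that, on the generic fiber, $H-K_V$ and $2H-K_V$ are abundant of the same numerical dimension. Then $H$ is $p$-semiample.
\end{thm}

\begin{thm}[{\cite[Corollary 10.15]{kollarshafarevich}}]\label{thm:kollar}
Let $p\colon V\to S$ be a surjective morphism from a projective manifold to a normal projective variety. Let $D$ be a divisor on $V$ which is numerically the pullback of a nef and big $\QQ$-Cartier divisor on $S$. Then $H^i(S,p_*\OO_V(K_V+D))=0$ for all $i>0$.
\end{thm}

\subsubsection*{Equidimensional fibrations with rationally connected fibers}

The following lemma will control the holonomy along singular fibers.

\begin{lem}\label{lem:fibers}
Let $\pi\colon V\to Y$ be a projective, surjective and equidimensional morphism from a smooth variety to a normal variety, with rationally connected general fiber. Then:
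\begin{enumerate}
\item $Y$ has rational singularities and $R\pi_*\OO_V=\OO_Y$;
\item no fiber of $\pi$ has a connected finite \'etale cover of degree greater than one.
\end{enumerate}
\end{lem}
\begin{proof}
Cutting $V$ by general hypersurfaces through one of its points, we see that every analytic germ of $Y$ is the image of a smooth germ under a finite map. The trace splits the inclusion of local rings, so $Y$ has rational singularities \cite{kovacs}. The higher direct images of $\OO_V$ then vanish by \cite[Theorem 7.1]{kollardirect}, applied over a resolution of $Y$. This proves (1).

Let $P$ be the reduced fiber over a point $y$, and let $\underline{\Omega}^0_P$ be its Du Bois complex. The map $H^i(P,\CC)\to\mathbb{H}^i(P,\underline{\Omega}^0_P)$ is surjective \cite{dubois}. Since $H^i(P,\CC)=(R^i\pi_*\CC)_y$, this map factors through the analytic stalk $(R^i\pi_*\OO_V)_y$, which is zero for $i>0$. As $P$ is connected, we get
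\begin{equation}\label{eq:chi}
\chi(P,\underline{\Omega}^0_P)=1.
\end{equation}

Let $P'\to P$ be a connected finite \'etale cover of degree $d$. By proper base change, after replacing $Y$ by an \'etale neighborhood of $y$, it extends to a connected finite \'etale cover $V'\to V$. Let $V'\to Y'$ be the Stein factorization of $V'\to Y$. Rationally connected manifolds are simply connected, so $V'\to Y'$ satisfies the hypotheses of the lemma, and $P'$ is one of its reduced fibers. Hence \eqref{eq:chi} also holds for $P'$. On the other hand, $\underline{\Omega}^0_{P'}$ is the pullback of $\underline{\Omega}^0_P$, and coherent Euler characteristics are multiplicative in finite \'etale covers \cite[Example 18.3.9]{fulton}. Therefore $d=1$.
\end{proof}

\section{Proof of main result}

We first prove theorem \ref{thm:quotient}. We then prove a vanishing result for foliations by curves (proposition \ref{prop:chern}) and the semiampleness of $\det N_\F$ (proposition \ref{prop:semiample}). Theorem \ref{thm:main} follows from these three statements. We may assume throughout that $0<r<n$.

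\begin{proof}[Proof of theorem \ref{thm:quotient}]
If $r=1$, then (b) holds with $\pi$ the identity. Suppose that $r\geq2$. Let $Y$ be the normalization of the closure, in the Chow variety of $X$, of the family of general fibers of $\varphi$. Let $U$ be the normalization of the universal cycle, with its two maps
\[p\colon U\to Y,\qquad e\colon U\to X.\]
The morphism $p$ is equidimensional of relative dimension $r-1$, with connected fibers. The morphism $e$ is birational, and is finite on each fiber of $p$. We write $P_y=e(p^{-1}(y))$. Each $P_y$ is rationally chain connected, because this property is preserved by specialization in an equidimensional family \cite[IV.3.5]{kollarcurves}.

\medskip
\noindent\emph{Step 1: every $P_y$ is tangent to $\F$.} Let $t$ be a local first integral. The general fiber of the locally defined map $(p,t\circ e)$ has dimension $r-1$. By upper semicontinuity, its fibers have dimension at least $r-1$ at every point. Applying this at a general point of a component of $p^{-1}(y)$, we see that $t\circ e$ is locally constant on that component. Since $P_y$ is connected, it lies in a single leaf.

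\medskip
\noindent\emph{Step 2: if $e$ is not an isomorphism, then (a) holds.} By Zariski's main theorem, $e$ contracts a curve $C\subset U$ to a point $x$. As $e$ is finite on the fibers of $p$, the image $p(C)$ is a curve. Consider the projective set
\[\Sigma=\bigcup_{y\in p(C)}P_y.\]
It supports infinitely many effective $(r-1)$-cycles of the same degree, so it has dimension $r$. All the sets $P_y$ in this union contain $x$. Hence $\Sigma$ is rationally chain connected and, by step 1, is contained in the leaf through $x$. A component of $\Sigma$ of dimension $r$ is then that whole leaf, so the leaf equals $\Sigma$. It is smooth, projective and rationally chain connected, hence rationally connected. Theorem \ref{thm:reeb} gives (a).

\medskip
From now on $e$ is an isomorphism, and we set $\pi=p\circ e^{-1}$. Fix $y\in Y$.

\medskip
\noindent\emph{Step 3: $\F$ has a first integral near $P_y$.} The holonomy of the leaf containing $P_y$ gives a representation $\pi_1(P_y)\to\mathrm{Diff}(\CC^q,0)$. For every $k$, its image in the group of $k$-jets is a finitely generated linear group, which is residually finite by Malcev's theorem. By lemma \ref{lem:fibers}, $\pi_1(P_y)$ has no non-trivial finite quotient. So the representation is trivial.

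A germ of first integral therefore continues along $P_y$ without monodromy. Since $P_y$ is compact and $\pi$ is proper, we obtain an analytic neighborhood $Y^\circ$ of $y$ and a submersion
\[t\colon W=\pi^{-1}(Y^\circ)\to\CC^q\]
which defines $\F$ and vanishes on $P_y$. As $\pi_*\OO_X=\OO_Y$, we have $t=s\circ\pi$ for a holomorphic map $s=(s_1,\dots,s_q)\colon Y^\circ\to\CC^q$.

\medskip
\noindent\emph{Step 4: $Y$ is smooth at $y$, and $s$ is a submersion there.} Let $Y_0=s^{-1}(0)$ and $W_0=t^{-1}(0)$, with their natural structures of complex spaces. Then $W_0$ is smooth of dimension $r$. Since $\pi$ is equidimensional, $Y_0$ has dimension one, while $\dim Y=q+1$. By lemma \ref{lem:fibers}, $Y$ is Cohen--Macaulay, so $s_1,\dots,s_q$ is a regular sequence.

The Koszul complex $\mathcal{K}$ of $s$ thus resolves $\OO_{Y_0}$. Its pullback $\pi^*\mathcal{K}$ is the Koszul complex of $t$, and resolves $\OO_{W_0}$. The projection formula and lemma \ref{lem:fibers} give
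\[R\pi_*\OO_{W_0}\cong\mathcal{K}\otimes R\pi_*\OO_W\cong\OO_{Y_0}.\]
Since $W_0$ is smooth and the fibers of $\pi$ are connected, the stalks of $\pi_*\OO_{W_0}$ are integrally closed domains. Hence $Y_0$ is a normal curve, that is, a smooth one. The maximal ideal of $\OO_{Y,y}$ is therefore generated by $s_1,\dots,s_q$ and one more element. This proves the claim.

\medskip
The local submersions $s$ define a regular foliation $\G$ of rank one on $Y$, whose pullback is $\F$. Pullback of forms sends the frame $(ds_i)$ of $N_\G^*$ to the frame $(dt_i)$ of $N_\F^*$. Thus $N_\F\cong\pi^*N_\G$, and (b) holds.
\end{proof}

We now turn to foliations by curves. A $\G$-connection on $K_\G$ is the same as an affine structure along the leaves, and such structures are known to constrain Chern classes; see \cite{deroinguillot}. In our situation the connection comes from theorem \ref{thm:kollar}.

\begin{prop}\label{prop:chern}
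Let $\G$ be a regular foliation of rank one on a projective manifold $Y$, with $K_\G$ nef. Suppose that $\det N_\G$ is semiample, and that the general fiber of the associated fibration $h\colon Y\to B$ is an elliptic curve. Then all Chern numbers of $Y$ vanish. In particular, $\chi(Y,\OO_Y)=0$.
\end{prop}
\begin{proof}
Write $D=\det N_\G$. The divisor $K_Y=K_\G-D$ is $h$-nef, and is trivial on the generic fiber of $h$. By theorem \ref{thm:kawamata}, applied with $H=K_Y$, it is $h$-semiample. So $h$ factors as
\[Y\xrightarrow{\ h'\ }B'\longrightarrow B,\]
where $B'\to B$ is birational and $K_Y$ is $\QQ$-linearly equivalent to a pullback from $B'$. The divisor $D$ is $\QQ$-linearly equivalent to the pullback of a nef and big $\QQ$-divisor on $B'$. Since $K_\G=K_Y+D$, theorem \ref{thm:kollar} gives
\begin{equation}\label{eq:vanishing}
H^1(B',h'_*\OO_Y(K_\G))=0.
\end{equation}
Moreover, there are an integer $m>0$ and a line bundle $M$ on $B'$ such that $\OO_Y(mK_\G)\cong h'^*M$.

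Let $g_{ij}$ be transition functions of $M$. Because $\G$ has rank one, $\G^*=\OO_Y(K_\G)$. The sections $d_\G\log(g_{ij}\circ h')$ therefore form a \v{C}ech cocycle on $B'$ with values in $h'_*\OO_Y(K_\G)$. It is a coboundary by \eqref{eq:vanishing}. Hence $h'^*M$ has a $\G$-connection, and so does the line bundle $\G$.

It follows that $\G\oplus N_\G$ has a $\G$-connection. This bundle has the same Chern classes as $T_Y$, and $\G$ has codimension $\dim Y-1$. By theorem \ref{thm:bott}, all Chern numbers of $Y$ vanish. The last assertion follows from the Hirzebruch--Riemann--Roch theorem.
\end{proof}

It remains to construct the fibration. If $-K_X$ is nef and $\kappa(X,-K_X)=n-1$, then $-K_X$ is abundant, so it is semiample by theorem \ref{thm:kawamata}. We denote by $g\colon X\to Z$ the associated fibration. By adjunction, its general fiber $E$ is an elliptic curve.

\begin{prop}\label{prop:semiample}
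Let $X$ be a rationally connected projective manifold with $-K_X$ nef and $\kappa(X,-K_X)=n-1$. Let $\F$ be a regular foliation on $X$. Then $D=\det N_\F$ is semiample.
\end{prop}
\begin{proof}
We first show that $D$ is nef. It is pseudo-effective by theorem \ref{thm:nef}(1). Suppose that it is not nef. Then there is a small ample $\QQ$-divisor $A$ such that the big divisor $D+A$ is not nef. Write $D+A\sim_\QQ\Gamma\geq0$. Since $-K_X$ is semiample, there is a klt pair $(X,\Delta)$ with $K_X+\Delta\sim_\QQ0$. For small rational $\varepsilon>0$, the pair $(X,\Delta+\varepsilon\Gamma)$ is klt and $K_X+\Delta+\varepsilon\Gamma\sim_\QQ\varepsilon\Gamma$ is not nef. The cone theorem gives a rational curve $C$ with $\Gamma\cdot C<0$, hence with $D\cdot C<0$. This contradicts theorem \ref{thm:nef}(2).

If $D\cdot E>0$, then
\[(D-K_X)^n\geq nD\cdot(-K_X)^{n-1}>0,\]
and $D$ is semiample by the base point free theorem. We may therefore suppose that $D\cdot E=0$.

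We claim that $D$ is torsion on the generic fiber of $g$. Let $C\subset Z$ be a general complete intersection curve through a very general point $z$, with $C=Z$ if $n=2$. Set $S=g^{-1}(C)$ and $E=g^{-1}(z)$. On the smooth surface $S$, the nef divisor $D_{|S}$ is orthogonal to $E$. By the Hodge index theorem it is numerically proportional to $E$. Thus a positive multiple of $D_{|S}$ differs from a pullback from $C$ by an element of $\mathrm{Pic}^0(S)$.

Let $Z^\circ$ be a smooth open subset of $Z$ over which $g$ is smooth. The map $\pi_1(C\cap Z^\circ)\to\pi_1(Z^\circ)$ is surjective, so the image of $H^1(S,\QQ)$ in $H^1(E,\QQ)$ is invariant under $\pi_1(Z^\circ)$. By Deligne's global invariant cycle theorem, it comes from $H^1(X,\QQ)=0$. Hence $\mathrm{Pic}^0(S)\to\mathrm{Pic}^0(E)$ is zero, and $D_{|E}$ is torsion. As $z$ is very general, the claim follows.

Consequently $g_*\OO_X(mD)\neq0$ for some $m>0$, and $\kappa(X,D-kK_X)\geq n-1$ for all large rational $k$. These divisors are nef, and they are not big since they have degree zero on $E$. So they are abundant of numerical dimension $n-1$. By theorem \ref{thm:kawamata}, $D-kK_X$ is semiample for a large integer $k$.

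Let $g'\colon X\to Z'$ be the fibration defined by the sum of the semiample divisors $D-kK_X$ and $-K_X$. Then $\dim Z'=n-1$, and both summands are $\QQ$-linearly equivalent to pullbacks from $Z'$. Therefore
\[D\sim_\QQ g'^*D',\qquad -K_X\sim_\QQ g'^*A',\]
with $D'$ nef and $A'$ nef and big. So $D-K_X$ and $2D-K_X$ are nef and abundant of numerical dimension $n-1$. A last application of theorem \ref{thm:kawamata} shows that $D$ is semiample.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
By theorem \ref{thm:druel} we may suppose that $\kappa(X,-K_X)=n-1$. By proposition \ref{prop:semiample}, $D=\det N_\F$ defines a fibration $f\colon X\to B$. Theorem \ref{thm:bott} gives $D^{q+1}\equiv0$. Thus $\dim B\leq q$, and a general fiber $\Phi$ of $f$ has dimension at least $r$.

The divisor $-K_\Phi=(-K_X)_{|\Phi}$ is semiample. Since $\Phi$ passes through a general point of $X$, the general fiber of $g_{|\Phi}$ has dimension at most one. Hence
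\[\kappa(\Phi,-K_\Phi)\geq\dim\Phi-1.\]
Let $\varphi$ be the relative MRC fibration of $X$ over $B$, which is almost holomorphic \cite[IV.5]{kollarcurves}, and let $R\subset\Phi$ be a general fiber of $\varphi$. By theorem \ref{thm:nef}(3),
\[\dim R\geq\dim\Phi-1\geq r-1.\]
The normal bundle of $R$ is trivial and $D_{|R}\equiv0$, so $R$ is tangent to $\F$ by lemma \ref{lem:tangent}. In particular $\dim R\leq r$. If $\dim R=r$, then $R$ is a compact rationally connected leaf, and theorem \ref{thm:reeb} concludes the proof.

Suppose then that $\dim R=r-1$. In this case $\dim\Phi=r$, and the base of the MRC fibration of $\Phi$ is a curve of positive genus. By theorem \ref{thm:nef}(4), it is an elliptic curve. We apply theorem \ref{thm:quotient}. In case (a) there is nothing left to prove, so let $\pi\colon X\to Y$ and $\G$ be as in case (b).

The manifold $Y$ is rationally connected, so $\chi(Y,\OO_Y)=1$. Since $\pi^*\det N_\G\cong\OO_X(D)$, the line bundle $\det N_\G$ is semiample, and the associated fibration $h\colon Y\to B$ satisfies $f=h\circ\pi$. The general fiber of $h$ is the base of the MRC fibration of $\Phi$, hence an elliptic curve. Proposition \ref{prop:chern} now shows that $K_\G$ is not nef.

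By theorems \ref{thm:bm} and \ref{thm:reeb}, $\G$ is induced by a $\PP^1$-bundle. A general leaf of $\F$ is then a projective manifold fibered over $\PP^1$ with rationally connected general fiber. It is rationally connected by \cite{ghs}, and theorem \ref{thm:reeb} concludes the proof.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:question}]
By theorem \ref{thm:nef}(3), the base of the MRC fibration of $X$ has dimension at most one. It is not uniruled \cite{ghs}, and it is not a curve of positive genus because $h^1(X,\OO_X)=0$. So $X$ is rationally connected, and theorem \ref{thm:main} applies.
\end{proof}

\end{document}
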